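\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\Set}{\ms{Set}}
\newcommand{\Prop}{\ms{Prop}}
\newcommand{\Sub}{\ms{Sub}}
\newcommand{\Ty}{\ms{Ty}}
\newcommand{\Tm}{\ms{Tm}}
\newcommand{\U}{\ms{U}}
\newcommand{\El}{\ms{El}}
\newcommand{\Id}{\ms{Id}}
\newcommand{\id}{\ms{id}}
\newcommand{\p}{\ms{p}}
\newcommand{\q}{\ms{q}}
\newcommand{\app}{\ms{app}}
\newcommand{\lam}{\ms{lam}}
\newcommand{\Sig}{\ms{Sig}}
\newcommand{\syn}{\ms{syn}}
\newcommand{\Alg}{\ms{Alg}}
\newcommand{\Hom}{\ms{Hom}}
\newcommand{\Srt}{\ms{Srt}}
\newcommand{\Op}{\ms{Op}}
\newcommand{\Def}{\ms{Def}}
\newcommand{\eq}{\ms{eq}}
\newcommand{\QW}{\ms{QW}}
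\newcommand{\WISC}{\ms{WISC}}
\newcommand{\ETT}{\ms{ETT}}
\newcommand{\Ix}{\mathit{Ix}}
\newcommand{\Pie}{\Pi^{\ms{Ext}}}
\newcommand{\Piinf}{\Pi^{\ms{ext}}}
\newcommand{\ext}{\triangleright}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\defn}{:\equiv}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}

\title{Infinitary Quotient Inductive-Inductive Types\\ from Equational Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper determines what must be assumed in order to construct infinitary quotient inductive-inductive types (QIITs).

Kovács \cite{thesis}, building on joint work with Kaposi \cite{iqiit}, specifies these types by contexts in a \emph{theory of signatures} (ToS). His main existence theorem says that if the syntax of ToS exists, then every signature with external types in $\Set_j$ has an initial algebra in $\Set_{j+1}$. That syntax is itself an infinitary QIIT, and it is postulated. In \cite[Section~4.6]{thesis} he conjectures that infinitary QIITs can be built from basic type formers and the axiom of weakly initial sets of covers (WISC).

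The closest known result is due to Fiore, Pitts and Steenkamp \cite{fps}. They use WISC to construct \emph{QW-types}, the initial algebras of infinitary equational theories, and an indexed version of them. Their scheme has no sorts indexed over other sorts. They also point out that it does not evidently express conditional equations.

We show that single-sorted QW-types already yield all infinitary QIITs, including the syntax of ToS. The reduction uses neither choice nor impredicativity, and it puts the initial algebras in $\Set_j$. We then prove the conjecture, and show that some hypothesis is unavoidable, although WISC is more than is needed.

\subsection{Overview}

In \textbf{Section \ref{sec:limit}} we construct the initial model of any infinitary limit theory from one QW-type. This covers conditional equations and partial operations.

In \textbf{Section \ref{sec:signatures}} we construct the syntax of ToS from QW-types. We then prove that $\Set_j$ has all infinitary QIITs if and only if it has all QW-types (Theorem \ref{thm:main}).

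In \textbf{Section \ref{sec:wisc}} we prove the conjecture of Kovács, again with no increase in universe level (Theorem \ref{thm:wisc}).

In \textbf{Section \ref{sec:counter}} we give two countermodels, under large cardinal assumptions. In the first, all infinitary QIITs exist and WISC fails (Theorem \ref{thm:nowisc}). The second has W-types, quotients, impredicative propositions and infinitely many universes, but a signature from the lowest universe has no initial algebra in any universe (Theorem \ref{thm:noqw}). So the hypothesis of the existence theorem cannot be removed, whatever increase in level we allow.

\subsection{Notation and Conventions}

\subsubsection*{Metatheory}

We write $(x:A)\to B$ and $(x:A)\times B$ for dependent functions and pairs, and $\equiv$ for identity. A \emph{proposition} is a type with at most one element.

By $\ETT$ we mean extensional type theory with cumulative universes $\Set_i$, closed under $\Pi$, $\Sigma$, identity, finite types, $\mathbb{N}$ and W-types, with elimination into all universes. We include propositional extensionality in the following form: there are types $\Prop_k:\Set_{k+1}$ of codes for propositions in $\Set_k$, and each proposition in $\Set_k$ is logically equivalent to the decoding of exactly one code.

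In $\ETT^+$ a single $\Prop:\Set_0$ serves for all $k$. This gives propositional truncation, unique choice and effective quotients in the usual way. It is a cumulative version of the setting of \cite{fps}, in which the conjecture is posed. We say ``merely'' for truncated existence.

A model is called \emph{initial} if it has a unique morphism to every model of every level. Statements about all levels are schemata, to be read one level at a time.

\subsubsection*{QW-types}

An \emph{equational theory} in $\Set_j$ has operations $S:\Set_j$ with arities $P:S\to\Set_j$, and a $\Set_j$-indexed family of equations. An equation is a pair of well-founded terms over a type of variables in $\Set_j$. We write $\QW_j$ for the assumption of an operation which assigns to every such theory an initial algebra in $\Set_j$.

\subsubsection*{Signatures}

We use the infinitary ToS of \cite[Section~5.1]{thesis}. A model is a category with families (cwf) with a universe $(\U,\El)$. The universe is closed under $\top$, $\Sigma$, extensional $\Id$, and products $\Piinf\,\Ix\,b$ indexed by $\Ix:\Set_j$. Types are closed under products $\Pi\,a\,B$ with domain $a:\Tm\,\Gamma\,\U$, and under products $\Pie\,\Ix\,B$ indexed by $\Ix:\Set_j$. These formers have $\beta\eta$-rules and commute with substitution. We write $\p$ for weakening, $\q$ for the last variable, and $\sigma^\uparrow$ for $\sigma$ lifted over one or more binders.

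The \emph{syntax} $\syn_j$ is a model in $\Set_{j+1}$ which supports induction. Its contexts are the \emph{signatures}, and they form the type $\Sig_j$. When $\syn_j$ exists, we use two results from \cite{thesis}. As there, we treat algebras as cumulative in the level.
\begin{itemize}
\item[(K1)] \emph{Semantics} \cite[Section~5.2]{thesis}. For $k\geq j$, each $\Gamma:\Sig_j$ has a category $\Alg_k\,\Gamma$ of algebras with sorts in $\Set_k$. Substitutions give functors and act by precomposition. Each $a:\Tm\,\Gamma\,\U$ gives a functor $\Alg_k\,\Gamma\to\Set_k$, with $\top$, $\Sigma$, $\Id$ and $\Piinf$ computed pointwise. An entry $\U$ adds a type to algebras and a function to morphisms. An entry $\El\,a$ adds an element, which morphisms preserve. The two product types add families of such data. In particular, a $\Pi\,a\,B$-morphism from $t_0$ to $t_1$ over $h$ is a family of $B$-morphisms from $t_0\,x$ to $t_1\,(a\,h\,x)$.
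\item[(K2)] \emph{Term algebras} \cite[Section~5.6]{thesis}. Each $\Omega:\Sig_j$ has an initial algebra with sorts in $\Set_{j+1}$.
\end{itemize}

Every equational theory in $\Set_j$ has a signature in $\Sig_j$. It consists of a sort $Q$, an entry $(s:S)\to^{\ms{Ext}}(P\,s\to^{\ms{ext}}Q)\to\El\,Q$, and a similar entry for the equations. The two sides of an equation are translated to ToS terms by recursion.

\section{Limit Theories}\label{sec:limit}

We work in $\ETT$ in this section and the next.

\subsection{Theories \& Models}

Fix a type $K:\Set_j$ of sorts. A \emph{variable set} is a type $X:\Set_j$ with a map to $K$. For $M:K\to\Set_k$, let $M^X$ be the type of well-sorted $X$-tuples, and put $|M|\defn(s:K)\times M\,s$.

\begin{definition}
A \textbf{limit theory} $H$ in $\Set_j$ has sorts $K$, and $\Set_j$-indexed families of relation symbols and of axioms.
\begin{itemize}
\item Each relation symbol $r$ has a variable set $\ms{ar}\,r$ as its arity.
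\item An \emph{atom} over $X$ is an equation between two variables of the same sort, or $r(v)$ for a sort-preserving $v:\ms{ar}\,r\to X$. A \emph{formula} is a $\Set_j$-indexed conjunction of atoms.
\item An \emph{axiom} $e$ consists of variable sets $X_e$ and $Y_e$, a formula $\varphi_e$ over $X_e$, and a formula $\psi_e$ over $X_e+Y_e$. We write it as $\varphi_e(x)\vdash\exists!y.\,\psi_e(x,y)$, omitting the quantifier if $Y_e$ is empty.
\end{itemize}
A \textbf{model} of level $k\geq j$ is a family $M:K\to\Set_k$ with a proposition-valued predicate on each $M^{\ms{ar}\,r}$. For each axiom and each $x:M^{X_e}$ satisfying $\varphi_e$, the type $(y:M^{Y_e})\times\psi_e(x,y)$ must be contractible. We call its element the \emph{witness}. Morphisms are sorted functions which preserve the relations.
\end{definition}

The \emph{operations} of $H$ are indexed by pairs of an axiom $e$ and $v:Y_e$. Such an operation is partial, has arity $X_e$, and sends $x$ to the $v$-component of its witness. Morphisms preserve formulas, so by uniqueness they preserve operations.

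A \emph{submodel} is a family of subsets closed under the operations, with the induced relations. It is again a model. The equalizer of two morphisms is a submodel, and products of models are computed pointwise.

\begin{definition}\label{def:free}
For a formula $\varphi$ over $X$, let $H_\varphi$ be $H$ extended with a relation $c$ of arity $X$ and the axioms $\vdash\exists!x.\,c(x)$ and $c(x)\vdash\varphi(x)$. We say that $H$ \textbf{has free models} if we have a function which assigns to each $\varphi$ an initial model of $H_\varphi$ in $\Set_j$.
\end{definition}

A model of $H_\varphi$ amounts to a model of $H$ with a chosen tuple satisfying $\varphi$. Hence the initial one represents the functor $M\mapsto\{x:M^X\mid\varphi(x)\}$. For empty $X$ and $\varphi$ it is an initial model of $H$.

\subsection{Equational Encoding}

Without choice, we cannot impose conditional equations by taking a quotient, because infinitary operations need not descend to it. Instead, we describe \emph{partial elements} of models by unconditional equations, and afterwards extract the total elements.

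\begin{definition}
The single-sorted \textbf{equational encoding} $H^\flat$ has the following operations:
\begin{itemize}
\item a constant $1$, a binary operation $\res$, and a binary operation $\eq_s$ for each sort $s$;
\item an operation $\hat r$ of arity $\ms{ar}\,r$ for each relation symbol $r$;
\item an operation $f_{e,v}$ of arity $X_e$ for each axiom $e$ and $v:Y_e$;
\item two operations $\bigwedge$ for each axiom, with the arities given below.
\end{itemize}
Let $\chi$ be a formula over $Z$, and let $z$ be a $Z$-tuple of terms. The \emph{tests} of $\chi$ at $z$ are the following terms: $\eq_s(z_v,z_v)$ for each variable $v$ of sort $s$, $\eq_s(z_v,z_w)$ for each atom $v=w$ of sort $s$, and $\hat r(z\circ v)$ for each atom $r(v)$. If $\chi$ is $\varphi_e$ or $\varphi_e\wedge\psi_e$, we have an operation $\bigwedge$ with one argument for each test. We write $[\chi](z)$ for its application to the tests.

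Write $f_e(x)$ for the tuple of all $f_{e,v}(x)$. The equations are
\begin{align}
\textstyle\bigwedge(\lambda\_.\,1)&=1,\label{e1}\\
x\res 1&=x,\label{e2}\\
x\res\eq_s(x,y)&=y\res\eq_s(x,y),\label{e3}\\
\tau\res[\varphi_e](x)&=1\res[\varphi_e](x)
  &&\text{for each test $\tau$ of $\psi_e$ at $(x,f_e(x))$},\label{e4}\\
y_v\res[\varphi_e\wedge\psi_e](x,y)&=f_{e,v}(x)\res[\varphi_e\wedge\psi_e](x,y)
  &&\text{for each $v:Y_e$}.\label{e5}
\end{align}
\end{definition}

This is an equational theory in $\Set_j$.

\begin{lemma}\label{lem:total}
Each $H^\flat$-algebra $I$ yields a model $I^\circ$ of $H$, where $I^\circ\,s\defn\{x:I\mid\eq_s(x,x)\equiv1\}$, and $r(x)$ holds if $\hat r(x)\equiv1$.
\end{lemma}
\begin{proof}
For $x,y:I^\circ\,s$ we have $x\equiv y$ if and only if $\eq_s(x,y)\equiv1$. One direction is the definition of $I^\circ$, and the other follows from \eqref{e3} and \eqref{e2}. Thus a tuple from $I$ lies in $(I^\circ)^Z$ and satisfies $\chi$ exactly when all tests of $\chi$ are equal to $1$. In that case their conjunction is $1$, by function extensionality and \eqref{e1}.

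Suppose that $x$ lies in $I^\circ$ and satisfies $\varphi_e$. By \eqref{e4} and \eqref{e2}, all tests of $\psi_e$ at $(x,f_e(x))$ are $1$, so $f_e(x)$ is a witness. By \eqref{e5} and \eqref{e2}, every witness is equal to it.
\end{proof}

For the other direction, let $M$ be a model of level $k$, and put
\[
M^\flat\defn(p:\Prop_k)\times(p\to|M|+\{*\}).
\]
We write $u\downarrow z$ if the partial element $u$ is defined and has value $z$. By propositional extensionality, $u$ is determined by the predicate $u\downarrow-$. We interpret the operations as follows.
\begin{itemize}
\item $1$ is defined and has value $*$.
\item $(u\res w)\downarrow z$ if and only if $u\downarrow z$ and $w$ is defined.
\item $\eq_s(u,w)$ is defined if and only if $u$ and $w$ have a common value in $M\,s$. Its value is $*$.
\item $\hat r(u)$ is defined if and only if the components of $u$ have values which form a well-sorted tuple satisfying $r$. Its value is $*$.
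\item $\bigwedge u$ is defined if and only if all components of $u$ are defined. Its value is $*$.
\item $f_{e,v}(u)$ is defined if and only if the components of $u$ have values which form a well-sorted tuple satisfying $\varphi_e$. Its value is the $v$-component of the witness.
\end{itemize}
Values are unique, so every definedness condition is a proposition in $\Set_k$.

\begin{lemma}\label{lem:partial}
$M^\flat$ is an $H^\flat$-algebra. For a morphism $g:M\to N$ between models of any levels, extended by $g\,*\defn *$, the relation
\[
u\sqsubseteq_g w\ \defn\ \text{for all $z$, if }u\downarrow z\text{ then }w\downarrow g\,z
\]
is a subalgebra of $M^\flat\times N^\flat$.
\end{lemma}
\begin{proof}
Equations \eqref{e1} and \eqref{e2} are immediate. In \eqref{e3}--\eqref{e5} both sides are restricted to the same guard, so we may assume that the guard is defined. In \eqref{e3}, $x$ and $y$ then have the same value. In \eqref{e4}, the values of $x$ satisfy $\varphi_e$, so $f_e(x)$ evaluates to the witness and $\tau\downarrow *$. In \eqref{e5}, both $y$ and $f_e(x)$ evaluate to the witness.

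Each operation is specified by saying that certain arguments are defined and that their values satisfy certain atoms. Since $g$ preserves sorts, atoms and witnesses, each operation preserves $\sqsubseteq_g$.
\end{proof}

\subsection{Initial Model Construction}

\begin{theorem}\label{thm:limit}
Assume $\QW_j$. Then every limit theory in $\Set_j$ has an initial model in $\Set_j$. Consequently, every such theory has free models.
\end{theorem}
\begin{proof}
Let $I:\Set_j$ be the initial $H^\flat$-algebra, and let $\rho_M:I\to M^\flat$ be the unique morphism. If $x:I^\circ\,s$, then $\eq_s(\rho_M\,x,\rho_M\,x)\equiv1$, so $\rho_M\,x$ has a value $h_M\,x:M\,s$. The same argument for $\hat r$ shows that $h_M:I^\circ\to M$ is a morphism of models.

Let $g:M\to N$. By initiality, $(\rho_M,\rho_N)$ factors through the subalgebra $\sqsubseteq_g$. Therefore
\begin{equation}\label{eq:cone}
g\circ h_M\equiv h_N.
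\end{equation}
By Lemma \ref{lem:total}, $I^\circ$ is itself a model. Let $\iota:Q\to I^\circ$ be the equalizer of $h_{I^\circ}$ and the identity. It is a model in $\Set_j$. Applying \eqref{eq:cone} to $\iota$, we get $\iota\circ h_Q\circ\iota\equiv h_{I^\circ}\circ\iota\equiv\iota$, so $h_Q\circ\iota\equiv\id$.

For every $M$ we have the morphism $h_M\circ\iota:Q\to M$. Any $g:Q\to M$ is equal to it, since $g\equiv g\circ h_Q\circ\iota\equiv h_M\circ\iota$ by \eqref{eq:cone}. For free models, we apply this construction to each $H_\varphi$.
\end{proof}

\section{Reduction of Infinitary Signatures}\label{sec:signatures}

We now translate signatures to limit theories. Signatures are infinitary objects taken modulo conversion, so we cannot assume that they have raw representatives. For this reason we treat the terms in a signature semantically, as natural transformations, and use free models to describe them by formulas.

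\subsection{Presentations}

Fix levels $j\leq k$. We consider categories $\cA$ of structures of level $k$, and call the structures of level $j$ \emph{small}. All functors $\cA\to\Set_k$ below send small objects to $\Set_j$.

\begin{definition}
A \textbf{presentation} of $\cA$ is a limit theory $H$ in $\Set_j$, together with an equivalence $\Phi$ from its models of level $k$ to $\cA$ which preserves smallness. A functor $F:\cA\to\Set_k$ is \textbf{definable} if it is equipped with a formula $\varphi$ over some $X$ and a natural isomorphism $F(\Phi\,M)\simeq\{x:M^X\mid\varphi(x)\}$.
\end{definition}

Equivalences come with specified quasi-inverses. We leave $\Phi$ implicit.

\begin{lemma}\label{lem:definable}
Let $\cA$ be presented by a theory which has free models. A functor is definable if and only if it is represented by a small model. Definable functors are closed under $\Set_j$-indexed products, equalizers of arbitrary natural maps, and $\Set_j$-indexed wide pullbacks.
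\end{lemma}
\begin{proof}
Free models represent definable functors. Conversely, for a small model $R$, let $\Delta_R$ be the conjunction of all relational atoms over the variable set $|R|$ which hold in $R$. This formula defines $\Hom(R,-)$.

For products, take the disjoint union of the variable sets and the conjunction of the formulas. By the Yoneda lemma, two natural maps $\Hom(R,-)\to\Hom(R',-)$ are given by morphisms $u,v:R'\to R$. Their equalizer is defined by $\Delta_R$ and the atoms $u\,z=v\,z$ for $z:|R'|$. Wide pullbacks are built from products and equalizers.
\end{proof}

\begin{definition}
Assume $I,J:\Set_j$, functors $P_c:\cA\to\Set_k$ for $c:I+J$, and natural maps $\pi_c:Q_c\to P_c$ for $c:J$. The resulting \textbf{extension} of $\cA$ is the following category.
\begin{itemize}
\item An object consists of $A:\cA$, families $S_c:P_c\,A\to\Set_k$ for $c:I$, and sections of $\pi_c:Q_c\,A\to P_c\,A$ for $c:J$.
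\item A morphism consists of $h:A\to A'$ commuting with the sections, and functions $S_c\,x\to S'_c\,(P_c\,h\,x)$.
\end{itemize}
The \emph{total sorts} of the extension are the functors $(x:P_c\,A)\times S_c\,x$.
\end{definition}

\begin{lemma}\label{lem:extension}
Let $\cA$ be presented by a theory which has free models, and let all $P_c$ and $Q_c$ be definable. Then the extension has a presentation in which the total sorts are definable, and every functor definable on $\cA$ remains definable.
\end{lemma}
\begin{proof}
Let $R_c$ represent $P_c$. For $c:J$, let $R'_c$ represent $Q_c$, and let $u_c:R_c\to R'_c$ induce $\pi_c$.

For $c:I$, we add a sort, and a relation $d_c$ between an element $z$ of that sort and an $|R_c|$-tuple. The axioms are
\[
d_c(z,x)\vdash\Delta_{R_c}(x)\qquad\text{and}\qquad z=z\vdash\exists!x.\,d_c(z,x).
\]
They say that $d_c$ is the graph of a map from the new sort to $P_c\,M$. Taking fibers gives an equivalence between such maps and families over $P_c\,M$, with quasi-inverse given by $\Sigma$. Preservation of $d_c$ says that a function on the new sort lies over $P_c\,h$.

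For $c:J$, we add a relation $g_c$ of arity $|R'_c|$, with axioms
\[
g_c(y)\vdash\Delta_{R'_c}(y)\qquad\text{and}\qquad
\Delta_{R_c}(x)\vdash\exists!y.\,g_c(y)\wedge y\circ u_c=x.
\]
They say that $g_c$ is a subset of $Q_c\,M$ which meets each fiber of $\pi_c$ exactly once. Such a subset is the image of a unique section, and a morphism preserves it exactly when it commutes with the sections.

Families and sections can be transported along isomorphisms in $\cA$, so $\Phi$ lifts to the required equivalence, which preserves smallness. A total sort is defined by the empty formula in one variable, and the old functors keep their formulas.
\end{proof}

\subsection{Bootstrapping the Syntax}

\begin{lemma}\label{lem:syntax}
If every limit theory in $\Set_{j+1}$ has free models, then $\syn_j$ exists.
\end{lemma}
\begin{proof}
We use the previous subsection with $j+1$ in place of $j$. The notion of a ToS model is a finite list of entries. Here $\Id$ is specified by reflexivity, reflection, and an equation identifying any two proofs. Each entry has the following parts.
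\begin{itemize}
\item External parameters, such as $\Ix:\Set_j$ and $i:\Ix$. These range over a type in $\Set_{j+1}$.
\item Finitely many arguments. Each is an element, or an $\Ix$-indexed family of elements, of an earlier sort. The indices of that sort are computed from previous arguments by earlier operations.
\item A conclusion, which is a new sort, an element of an earlier sort, or an equation between two such elements.
\end{itemize}

We show by induction along the list that the category of structures for an initial segment, with strictly structure-preserving morphisms, has a presentation. We also maintain that each total sort and its functor of indices are definable. The empty segment is presented by the empty theory.

Fix the external parameters of the next entry. Its functor $P$ of argument lists is built from the terminal functor, one argument at a time. An element argument gives a pullback of a total sort along the map which computes its indices. This map is natural, since morphisms preserve the earlier operations. A family argument gives a wide pullback of such pullbacks. So $P$ is definable by Lemma \ref{lem:definable}.

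A sort conclusion adds a family over $P$. An element conclusion adds a section of one more pullback $Q\to P$. An equation adds a section of the equalizer $Q\to P$ of its two sides. Lemma \ref{lem:extension} applies in each case, with the external parameters as $I$ or $J$.

We obtain a presentation of the category of ToS models of level $k$. The theory does not depend on $k$, because Lemmas \ref{lem:definable} and \ref{lem:extension} produce their formulas by evaluating natural maps at small models only. Its initial model is therefore a ToS model in $\Set_{j+1}$ which is initial at every level.

Finally, take a displayed model over it. Initiality gives a morphism to the total model, whose composite with the projection is the identity. This is a section, so induction holds.
\end{proof}

\subsection{Components of Types}

From now on we assume $\syn_j$, take $k\defn j+1$, and write $\Alg$ for $\Alg_k$.

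A \emph{telescope} $\Theta$ over $\Gamma$ is a finite dependent list $(a_1,\dots,a_n)$ of terms of type $\U$. We write $\Gamma\ext\Theta$ for $\Gamma\ext\El\,a_1\ext\dots\ext\El\,a_n$. By (K1), $\Alg\,(\Gamma\ext\Theta)$ is the category of elements of a functor $\sem\Theta:\Alg\,\Gamma\to\Set_k$.

\begin{definition}
Each $A:\Ty\,\Gamma$ has types $\Srt\,A$ and $\Op\,A$ in $\Set_j$ of \textbf{sort components} and \textbf{operation components}. Each component $c$ has a telescope $\Theta_c$ over $\Gamma$. An operation component also has a result $b_c:\Tm\,(\Gamma\ext\Theta_c)\,\U$.

For $\nu:\Sub\,\Delta\,\Gamma$ and $t:\Tm\,\Delta\,(A[\nu])$ there is a term $t@c$ in context $\Delta\ext\Theta_c[\nu]$, natural in $\Delta$. Its type is $\U$ for a sort component and $\El\,(b_c[\nu^\uparrow])$ for an operation component. The definition is by induction on $A$.
\begin{itemize}
\item $\U$ has one sort component, and $\El\,a$ has one operation component with result $a$. In both cases the telescope is empty and $t@c\defn t$.
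\item $\Pi\,a\,B$ has the components of $B$, with $a$ prepended to each telescope, and $t@c\defn(\app\,t)@c$.
\item A component of $\Pie\,\Ix\,B$ is a pair of $i:\Ix$ and a component $c$ of $B\,i$. It has the telescope and result of $c$, and $t@(i,c)\defn(t\,i)@c$.
\item $A[\sigma]$ has the components of $A$. We substitute $\sigma$ in telescopes and results, and define $@$ at $\nu$ by using $\sigma\circ\nu$.
\end{itemize}
The only equations on types are substitution laws, and these clauses respect them.
\end{definition}

\begin{lemma}\label{lem:entry}
$\Alg\,(\Gamma\ext A)$ is isomorphic to the extension of $\Alg\,\Gamma$ with $I\defn\Srt\,A$, $J\defn\Op\,A$, $P_c\defn\sem{\Theta_c}$ and $Q_c\defn\sem{\Theta_c,b_c}$. The isomorphism respects smallness.
\end{lemma}
\begin{proof}
The comparison functor is given by the semantics of the terms $\q@c$. Bijectivity on objects and on morphisms, fiberwise over $\Alg\,\Gamma$, is a proposition, which we prove by induction on $A$ using (K1). It is immediate for $\U$ and $\El$. It follows by currying for $\Pi$ and $\Pie$, and by reindexing for $A[\sigma]$. The same proof applies at level $j$.
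\end{proof}

The \emph{declared sorts} of a context are defined by recursion. The empty context has none, and those of $\Gamma\ext A$ are those of $\Gamma$ together with $\Srt\,A$. After weakening, each declared sort $c$ of $\Gamma$ has a telescope $\Theta_c$ over $\Gamma$ and a term $s_c:\Tm\,(\Gamma\ext\Theta_c)\,\U$, which comes from $\q@c$.

\subsection{Definability of Telescopes}

We call $\Omega:\Sig_j$ \emph{presented} if $\Alg\,\Omega$ is equipped with a presentation in which $\sem{\Theta_c}$ and $\sem{\Theta_c,s_c}$ are definable for every declared sort $c$.

We need to extend this to all telescopes. Definability is data, and it must remain data in order to pass through $\Piinf$ without choice. The construction therefore has to respect the equations of the syntax. We arrange this with a presheaf-valued logical predicate.

\begin{lemma}\label{lem:telescopes}
If $\Omega$ is presented by a theory which has free models, then $\sem\Theta$ is definable for every telescope $\Theta$ over $\Omega$.
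\end{lemma}
\begin{proof}
Telescopes over $\Omega$ form a category, where $f:\Theta'\to\Theta$ is a substitution from $\Omega\ext\Theta'$ to $\Omega\ext\Theta$ over $\Omega$. Such an $f$ induces a natural map $\sem{\Theta'}\to\sem\Theta$, and $\sem{\Theta',a[f]}$ is the pullback of $\sem{\Theta,a}$ along it.

Let $\Def\,\Theta$ be the type of definability data for $\sem\Theta$. For $a:\Tm\,(\Omega\ext\Theta)\,\U$, put
\[
D(\Theta,a)\defn(\Theta')(f:\Theta'\to\Theta)\to\Def\,\Theta'\to\Def\,(\Theta',a[f]).
\]
Restriction $r\cdot g$ is defined by $(r\cdot g)\,f\defn r\,(g\circ f)$. It is strictly functorial.

\emph{Closure under the formers in $\U$.} We define operations
\begin{align*}
\ms{top}&:D(\Theta,\top),\\
\ms{sigma}&:D(\Theta,a)\to D((\Theta,a),b)\to D(\Theta,\Sigma\,a\,b),\\
\ms{ident}&:D(\Theta,a)\to D(\Theta,\Id\,t\,u)\qquad\text{for $t,u$ of type $\El\,a$},\\
\ms{prod}&:((i:\Ix)\to D(\Theta,b\,i))\to D(\Theta,\Piinf\,\Ix\,b).
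\end{align*}
Assume $f:\Theta'\to\Theta$ and $d:\Def\,\Theta'$. For $\ms{top}$ we transport $d$ along $\sem{\Theta',\top}\simeq\sem{\Theta'}$. For $\ms{sigma}\,r\,s$ we take $s\,f^\uparrow\,(r\,f\,d)$ and reassociate. For $\ms{ident}\,r$ we take the equalizer of the two maps $\sem{\Theta'}\to\sem{\Theta',a[f]}$ given by $t[f]$ and $u[f]$. For $\ms{prod}\,r$ we take the wide pullback of the functors $\sem{\Theta',(b\,i)[f]}$ over $\sem{\Theta'}$. The last two cases use Lemma \ref{lem:definable}, with the data $d$ and $r\,f\,d$ or $r\,i\,f\,d$.

Each result depends only on $\Theta'$, $d$, the terms after substitution by $f$, and the indicated values of the arguments. Hence all four operations commute strictly with restriction. For example, $(\ms{sigma}\,r\,s)\cdot g\equiv\ms{sigma}\,(r\cdot g)\,(s\cdot g^\uparrow)$.

\emph{The displayed cwf.} For $A:\Ty\,\Gamma$, $\nu:\Sub\,(\Omega\ext\Theta)\,\Gamma$ and a term $t$ of type $A[\nu]$, put
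\[
A^\dagger(\Theta,\nu,t)\defn(c:\Srt\,A)\to D((\Theta,\Theta_c[\nu]),\,t@c),
\]
with restriction along lifted morphisms. We build a displayed model over $\syn_j$ as follows.
\begin{itemize}
\item Over $\Gamma$ lies a presheaf $\Gamma^\dagger$ on the category of pairs $(\Theta,\nu)$.
\item Over $\sigma:\Sub\,\Gamma\,\Delta$ lies a natural map $\Gamma^\dagger(\Theta,\nu)\to\Delta^\dagger(\Theta,\sigma\circ\nu)$.
\item Over types there is no data.
\item Over $t:\Tm\,\Gamma\,A$ lies a natural map $\Gamma^\dagger(\Theta,\nu)\to A^\dagger(\Theta,\nu,t[\nu])$.
\end{itemize}
The empty context is interpreted by $\top$, and $(\Gamma\ext A)^\dagger(\Theta,(\nu,t))\defn\Gamma^\dagger(\Theta,\nu)\times A^\dagger(\Theta,\nu,t)$. We have $(A[\sigma])^\dagger(\Theta,\nu,t)\equiv A^\dagger(\Theta,\sigma\circ\nu,t)$. So the cwf operations are interpreted by composition, pairing and projections, and their laws hold.

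\emph{Type formers.} By the definition of components, there are natural identifications
\begin{align*}
\U^\dagger(\Theta,\nu,a)&\simeq D(\Theta,a),\\
(\El\,a)^\dagger(\Theta,\nu,t)&\simeq\top,\\
(\Pi\,a\,B)^\dagger(\Theta,\nu,t)&\simeq B^\dagger((\Theta,a[\nu]),\nu^\uparrow,\app\,t),\\
(\Pie\,\Ix\,B)^\dagger(\Theta,\nu,t)&\simeq(i:\Ix)\to(B\,i)^\dagger(\Theta,\nu,t\,i).
\end{align*}
All term formers and equations at types $\El\,a$ are therefore trivial, including equality reflection. We omit the trivial factor in $(\Gamma\ext\El\,a)^\dagger$. Abstraction and application for $\Pie$ exchange two function arguments. The remaining clauses are
\begin{align*}
\top^\dagger\,x&\defn\ms{top},&
(\Sigma\,a\,b)^\dagger\,x&\defn\ms{sigma}\,(a^\dagger\,x)\,(b^\dagger\,(x\cdot\p)),\\
(\Id\,t\,u)^\dagger\,x&\defn\ms{ident}\,(a^\dagger\,x),&
(\Piinf\,\Ix\,b)^\dagger\,x&\defn\ms{prod}\,(\lambda i.\,(b\,i)^\dagger\,x),\\
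(\lam\,t)^\dagger\,x&\defn t^\dagger\,(x\cdot\p),&
(\app\,t)^\dagger\,x&\defn(t^\dagger\,x)\cdot(\id,w).
\end{align*}
In the clause for $\Id$, the terms $t$ and $u$ have type $\El\,a$. The clause for $\app$ is taken at the substitution $(\nu,w)$.

These maps are natural, because the four operations commute with restriction and $\p\circ g^\uparrow\equiv g\circ\p$. The substitution laws follow from $\sigma^\dagger(x\cdot\p)\equiv(\sigma^\dagger\,x)\cdot\p$. By naturality of $t^\dagger$, the $\beta$-rule of $\Pi$ reduces to $\p\circ(\id,w)\equiv\id$, and its $\eta$-rule reduces to $\p^\uparrow\circ(\id,\q)\equiv\id$. This completes the displayed model.

\emph{Conclusion.} By induction on $\Gamma$, we get an element of $\Gamma^\dagger(\Theta,\nu)$ from elements of $D((\Theta,\Theta_c[\nu]),s_c[\nu^\uparrow])$ for all declared sorts $c$ of $\Gamma$. Take $\Gamma\defn\Omega$, the empty telescope, and $\nu\defn\id$. The required elements of $D(\Theta_c,s_c)$ are given by pullback, using Lemma \ref{lem:definable} and the assumption that $\Omega$ is presented.

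By restriction we get an element of $(\Omega\ext\Theta)^\dagger(\Theta,\id)$ for every $\Theta$. Applying $a^\dagger$ and evaluating at the identity gives a function $\Def\,\Theta\to\Def\,(\Theta,a)$. The empty telescope is definable, so the lemma follows by induction on length.
\end{proof}

\subsection{Initial Algebras}

\begin{lemma}\label{lem:initial}
If $\syn_j$ exists and every limit theory in $\Set_j$ has free models, then every $\Omega:\Sig_j$ has an initial algebra with sorts in $\Set_j$.
\end{lemma}
\begin{proof}
We show by induction on contexts that every $\Omega$ is presented. The empty context is presented by the empty theory. If $\Omega$ is presented, all telescopes over it are definable by Lemma \ref{lem:telescopes}. Lemmas \ref{lem:entry} and \ref{lem:extension} then give a presentation of $\Alg\,(\Omega\ext A)$. For each declared sort of $\Omega\ext A$, the functors $\sem{\Theta_c}$ and $\sem{\Theta_c,s_c}$ either come from $\Alg\,\Omega$ or are new total sorts. Hence they are definable.

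The initial model of the presenting theory gives a small algebra which is initial in $\Alg_{j+1}\,\Omega$. It is isomorphic to the algebra of (K2), so it is initial at every level.
\end{proof}

\begin{theorem}\label{thm:main}
The following hold in $\ETT$.
\begin{enumerate}
\item $\QW_{j+1}$ implies that $\syn_j$ exists.
\item If $\syn_j$ exists, then $\QW_j$ holds if and only if every $\Omega:\Sig_j$ has an initial algebra with sorts in $\Set_j$.
\end{enumerate}
In particular, closure of all universes under QW-types is equivalent to the existence of all $\syn_j$ together with closure of all universes under infinitary QIITs.
\end{theorem}
\begin{proof}
The first part follows from Theorem \ref{thm:limit} and Lemma \ref{lem:syntax}. The forward direction of the second part follows from Theorem \ref{thm:limit} and Lemma \ref{lem:initial}. The converse holds because every equational theory has a signature.
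\end{proof}

\section{Reduction to Basic Type Formers}\label{sec:wisc}

We now work in $\ETT^+$.

\begin{definition}
Assume $S:\Set_j$ and $P:S\to\Set_j$. A \textbf{weakly initial set of covers} for $P$ is a family $V:C\to\Set_j$, with $C:\Set_j$, which has the following property. For each $s$ and each surjection $\pi:Y\to P\,s$ with $Y:\Set_j$, there merely exist $c:C$ and $g:V\,c\to Y$ such that $\pi\circ g$ is surjective. The axiom $\WISC_j$ says that one merely exists for every $P$.
\end{definition}

This is the indexed form of the axiom, as in \cite{fps}. Since it only asserts mere existence, it does not provide the operation $\QW_j$. We therefore show that one instance of it gives all free models of a limit theory at once.

\begin{lemma}\label{lem:solution}
Let $H$ be a limit theory or an equational theory in $\Set_j$, and let $B:\Set_j$. Suppose that every model, of any level, merely has a submodel whose carrier is the image of a partial function on $B$. Then we can construct from $H$ and $B$ an initial model in $\Set_j$.
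\end{lemma}
\begin{proof}
Consider the models whose sorts are quotients of $B$ by partial equivalence relations, and whose relations take values in $\Prop$. They are indexed by a type in $\Set_j$. Let $Q$ be the intersection of all submodels of their product.

By assumption, every model $M$ has a submodel isomorphic to one of the factors. So there merely exists a morphism $Q\to M$. Any two such morphisms agree on a submodel of $Q$, hence on all of $Q$. Unique choice gives the morphism.
\end{proof}

\begin{lemma}\label{lem:covers}
Given a weakly initial set of covers for the arities of the operations of a limit theory $H$, the theory $H$ has free models.
\end{lemma}
\begin{proof}
The additional operations of $H_\varphi$ have empty arity. After adding the empty type to the given family, we have one family $V:C\to\Set_j$ which works for every $H_\varphi$.

Fix $\varphi$, and write $X_o$ for the arity of an operation $o$ of $H_\varphi$. Let $B$ be the W-type whose nodes are triples $(o,c,d)$ with $d:V\,c\to X_o$, and whose subtrees at such a node are indexed by $V\,c$. For a model $M$, we define a $\Prop$-valued relation $\Downarrow$ between $B$ and $|M|$ by recursion. A tree with root $(o,c,d)$ and subtrees $t$ is related to $m$ if and only if $d$ is surjective and there is an $x$ in the domain of $o$ such that
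\[
m\equiv o(x)\qquad\text{and}\qquad t\,w\Downarrow x\,(d\,w)\quad\text{for all }w:V\,c.
\]
By induction the relation is functional, since surjectivity of $d$ makes $x$ unique.

Its image is a submodel. Suppose that $x$ is in the domain of $o$ and all its components are in the image. The type $(v:X_o)\times(b:B)\times(b\Downarrow x\,v)$ lies in $\Set_j$, whatever the level of $M$, and it projects onto $X_o$. So there is a map into it from some $V\,c$ whose first component $d$ is surjective. Its second component is a family of subtrees, and the resulting tree is related to $o(x)$. Now Lemma \ref{lem:solution} applies.
\end{proof}

\begin{theorem}\label{thm:wisc}
In $\ETT^+$, assume $\WISC_j$ and $\WISC_{j+1}$. Then $\syn_j$ merely exists, and every $\Omega:\Sig_j$ merely has an initial algebra with sorts in $\Set_j$. If the weakly initial sets of covers are given by operations, then both conclusions hold without truncation.
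\end{theorem}
\begin{proof}
By Lemma \ref{lem:covers}, every limit theory in $\Set_j$ or $\Set_{j+1}$ merely has free models. The proofs of Lemmas \ref{lem:syntax} and \ref{lem:initial} use this hypothesis for one theory at each entry of a finite list, and once more at the end. Hence both inductions go through with truncated statements. If the covers are given by operations, the two lemmas apply as stated.
\end{proof}

\section{Countermodels}\label{sec:counter}

In this section the metatheory is classical set theory.

\subsection{QIITs Without WISC}

\begin{theorem}\label{thm:nowisc}
Assume ZFC and inaccessible cardinals $\kappa_0<\kappa_1<\cdots$. There is a model of $\ETT^+$ in which $\QW_j$ holds and $\WISC_j$ fails, for every $j$.
\end{theorem}
\begin{proof}
Adjoin disjoint pairs of atoms $A_{\alpha,n}$, for $\alpha<\sup_j\kappa_j$ and $n<\omega$. Let $N$ be the permutation model given by finite supports and the group of permutations which preserve every pair. It satisfies ZF with atoms \cite[Chapter~15]{jech}. Sizes below are measured in the ambient universe, where choice holds.

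Let $\Set_j$ consist of the sets in $N$ whose transitive closure has size less than $\kappa_j$ and contains only atoms with $\alpha<\kappa_j$. It is invariant under the group and belongs to $\Set_{j+1}$. By inaccessibility, it is closed under the sums, products, W-types and power sets of $N$. With $\Prop=2$, the usual set interpretation inside $N$ is a model of $\ETT^+$.

\emph{WISC fails.} A family $V$ in $\Set_j$ involves fewer than $\kappa_j$ atoms. So for some $\alpha<\kappa_j$ it involves no atom of any $A_{\alpha,n}$. Consider the surjection $\sum_nA_{\alpha,n}\to\omega$, and a map $g:V\,c\to\sum_nA_{\alpha,n}$ in $N$. Some $A_{\alpha,n}$ is disjoint from a finite support of $g$. Swapping its atoms fixes $g$ and all elements of $V\,c$, hence all values of $g$. Thus no value lies over $n$.

\emph{QW-types exist.} For an equational theory in $\Set_j$, let $\mu<\kappa_j$ be the least infinite regular cardinal above the sizes of all arities. Inside $N$, define
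\[
B_{<\alpha}=\sum_{\beta<\alpha}B_\beta,\qquad
B_\alpha=\mathcal{P}\Big(\sum_{s\in S}(B_{<\alpha})^{P\,s}\Big).
\]
For an algebra $M$, let $M_\alpha$ be the set of values of operations at tuples from $M_{<\alpha}=\bigcup_{\beta<\alpha}M_\beta$. By regularity, $M_{<\mu}$ is a subalgebra. If $m$ first appears at stage $\alpha$, put
\[
c(m)=\big(\alpha,\ \{(s,c\circ x)\mid x:P\,s\to M_{<\alpha},\ s(x)=m\}\big).
\]
The second component is nonempty, so $c:M_{<\mu}\to B_{<\mu}$ is injective by induction on stages. The set $B_{<\mu}$ lies in $\Set_j$. It depends equivariantly on the theory, so this dependence is a function in $N$. Lemma \ref{lem:solution} gives the operation $\QW_j$.
\end{proof}

\subsection{Universes Without QIITs}

A Grothendieck universe supplies a regular cardinal, and a regular cardinal was all that we needed in the last proof. One might therefore hope to build $\syn_j$ from the universe $\Set_j$ with no hypothesis at all. We show that this is impossible.

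We work in ZF with the assumption that every limit ordinal has cofinality $\omega$. Gitik \cite{gitik} proved that this is consistent, provided that ZFC with a proper class of strongly compact cardinals is consistent.

Under this assumption, the constructible universe $L$ has inaccessible cardinals $\kappa_0<\kappa_1<\cdots$. To see this, take $\lambda\geq\omega_2$ regular in $L$, and a cofinal $x\subseteq\lambda$ of order type $\omega$. Every constructible set between $x$ and $\lambda$ has order type $\lambda$, so it has size at least $\aleph_2$ in $L[x]$. By Jensen's covering theorem, $0^\sharp$ exists in $L[x]$. Hence all uncountable cardinals of $L[x]$ are inaccessible in $L$ \cite[Chapter~18]{jech}.

\subsubsection*{The cwf}

We glue along the inclusion of $L$ into the universe $V$ of all sets. The $\kappa_i$ are singular in $V$, so ordinary gluing would not give universes closed under sums. To repair this, each type carries a \emph{constructible bound} on the ranks of its fibers.
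\begin{itemize}
\item A context $\Gamma$ has a \emph{base} $\bar\Gamma\in L$ and a \emph{fiber} $\Gamma'(\gamma)$, an arbitrary set, for each $\gamma\in\bar\Gamma$.
\item A substitution is a constructible function on bases, with an arbitrary family of functions on fibers over it.
\item A type of level $i$ consists of a constructible function $\gamma\mapsto(\bar A_\gamma,\beta_\gamma)\in L_{\kappa_i}\times\kappa_i$, and arbitrary functions $A'_{\gamma,\gamma'}:\bar A_\gamma\to V_{\beta_\gamma}$ for $\gamma'\in\Gamma'(\gamma)$. We call $\beta_\gamma$ the \emph{bound}.
\item A term consists of a constructible section $\bar t$ of $\bar A$, and an arbitrary family of elements of $A'_{\gamma,\gamma'}(\bar t\,\gamma)$.
\end{itemize}
Context extension takes sums of bases and sums of fibers. Substitution is precomposition.

\subsubsection*{Type formers}

We define all formers pointwise, so they commute strictly with substitution, and we omit $\gamma$ and $\gamma'$. Given $A$ and a family $B$ over it, let $\delta$ be the least ordinal above the ranks of $\bar A$ and of all $\bar B_a$, and above the bounds of $A$ and of all $B_a$. This ordinal is computed in $L$ and does not depend on the level. If the types have level $i$, then $\delta<\kappa_i$ by regularity in $L$.
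\begin{itemize}
\item The base of $\Pi\,A\,B$ is the product computed in $L$. The fiber over $f$ is the product in $V$ of the sets $B'_{a,a'}(f\,a)$, for $a\in\bar A$ and $a'\in A'(a)$. The bound is $\delta+\omega$.
\item The base of $\Sigma\,A\,B$ is the sum. The fiber over $(a,b)$ is $\sum_{a'\in A'(a)}B'_{a,a'}(b)$. The bound is $\delta+\omega$.
\item Finite types and $\mathbb{N}$ have their usual bases, singleton fibers, and bound $\omega$.
\item The base $\bar W$ of a W-type is computed in $L$, with trees coded as pairs $(a,f)$. Fibers are defined by recursion:
\[
W'(a,f)=\sum_{a'\in A'(a)}\ \prod_{b\in\bar B_a}\ \prod_{b'\in B'_{a,a'}(b)}W'(f\,b).
\]
By induction $W'(w)\in V_{\delta+\omega\cdot(\rk w+1)}$, so $\delta+\omega\cdot\rk\bar W<\kappa_i$ serves as the bound.
\item $\Set_i$ has base $L_{\kappa_i}\times\kappa_i$. The fiber over $(X,\beta)$ is the set of all functions $X\to V_\beta$, and the bound is $\kappa_i$. This is a type of level $i+1$ whose terms are exactly the types of level $i$. Cumulativity is inclusion.
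\item $\Prop$ has base $\{0,1\}$, fiber $\{q\mid q\leq p\}$ over $p$, and bound $\omega$. The code $(p,q)$ denotes the type with base $p$, fiber $q$ and bound $\omega$, where $0$ is empty and $1$ is a singleton.
\item The identity type of $(a,a')$ and $(b,b')$ is denoted by the truth values of $a=b$ and of $(a,a')=(b,b')$.
\end{itemize}
The rules of $\Pi$ and $\Sigma$ hold by currying and pairing, first in $L$ and then on fibers. Eliminators of inductive types are defined by recursion in $L$ on bases, and then by recursion in $V$ on fibers. An inhabitant of an identity type forces both components of the terms to agree, which gives reflection.

If $A$ is a proposition of any level, then its base and its fibers have at most one element. So it is logically equivalent to exactly one code, namely the truth values of ``$\bar A$ is inhabited'' and ``$\sum_aA'(a)$ is inhabited''. Thus we have a model of $\ETT^+$.

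An arbitrary closed type $A$ also maps to the proposition given by these two truth values. Hence, if the truncation of $A$ has a closed term in the model, then $\sum_aA'(a)$ is inhabited, and $A$ has a closed term too.

\subsubsection*{The counterexample}

For $u:\Prop$, let $\mathbb{B}(u)$ be the following equational theory in $\Set_0$. It has a constant $0$, a unary operation $\ms{suc}$, a binary operation $\vee$, and an $\mathbb{N}$-ary operation $\bigvee$. The equations make $(0,\vee)$ a semilattice, and include
\[
\textstyle x_n\vee\bigvee x=\bigvee x,\qquad
(\bigvee x)\vee y=\bigvee_n(x_n\vee y),\qquad
\bigvee_n y=y.
\]
These say that $\bigvee$ is the least upper bound. Finally, there is an equation $x=y$ for each proof of $u$.

\begin{theorem}\label{thm:noqw}
In the above model there is a closed $u:\Prop$ such that, for every $m$, no $\mathbb{B}(u)$-algebra in $\Set_m$ has a morphism to all $\mathbb{B}(u)$-algebras in $\Set_m$.

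Consequently, if ZFC with a proper class of strongly compact cardinals is consistent, then there is no $m$ for which $\ETT^+$ proves that all equational theories in $\Set_0$ merely have initial algebras in $\Set_m$. Nor is there any $j$ for which it proves that $\syn_j$ merely exists.
\end{theorem}
\begin{proof}
Take $u=(1,0)$. Call a set a \emph{$\sigma$-algebra with successor} if it has the operations of $\mathbb{B}(u)$ and satisfies all equations except the last family.

Let $Q$ be a closed algebra of level $m$. Since $u$ is true in the base, $\bar Q$ is a singleton. Let $X\in V_{\kappa_m}$ be the fiber over its point. The type $\mathbb{N}\to Q$ has a singleton base, and its fiber consists of all sequences in $X$. So $X$ is a $\sigma$-algebra with successor.

Conversely, each $\sigma$-algebra with successor $Y\in V_{\kappa_m}$ gives a closed algebra, with singleton base, fiber $Y$ and bound $\rk Y+1$. The last family of equations holds in the base, and it is vacuous on fibers. Morphisms in the model give homomorphisms of fibers.

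Suppose that $Q$ has a morphism to every algebra of level $m$. Let $\theta$ be the least ordinal which does not inject into $X$. The interval $[0,\theta]$, with suprema and with successor truncated at $\theta$, is a $\sigma$-algebra with successor. It has a copy in $V_{\rk X+\omega}\subseteq V_{\kappa_m}$, formed from the isomorphism classes of well-orderings of subsets of $X$ and one more point. So there is a homomorphism $h:X\to[0,\theta]$.

Define a monotone map $c:[0,\theta]\to X$ by
\[
c(0)=0,\qquad c(\beta+1)=c(\beta)\vee\ms{suc}(c(\beta)),\qquad c(\lambda)=\sup_{\beta<\lambda}c(\beta).
\]
The least upper bound at a limit $\lambda$ exists, because it equals $\bigvee_nc(\beta_n)$ for any cofinal sequence $(\beta_n)$ in $\lambda$. It is unique, so no choice is involved. By induction, $h(c(\beta))=\beta$ for all $\beta\leq\theta$. Hence $c$ is injective, which contradicts the definition of $\theta$.

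Truncated existence statements have witnesses in the empty context of this model, so the claim about equational theories follows by soundness. The claim about $\syn_j$ follows from (K2), which would give an initial $\mathbb{B}(u)$-algebra in $\Set_{j+1}$.
\end{proof}

\section{Discussion \& Related Work}

\subsection{Evaluation}

Theorem \ref{thm:main} identifies the exact assumption behind infinitary QIITs. Dependent sorts and equational premises add no strength to single-sorted equational theories. Over $\ETT^+$, Theorems \ref{thm:wisc}--\ref{thm:noqw} place the existence of these types strictly between the base theory and WISC.

The reduction uses propositional extensionality, and it uses elimination of QW-types into higher universes. The model in Theorem \ref{thm:noqw} does not validate excluded middle, and its universes are not univalent. We do not settle what happens under either of those assumptions. The proofs have not been mechanized.

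\subsection{Related Work}

\subsubsection*{Reductions of inductive types}

The signatures, their semantics and the term algebra theorem are due to Kovács and Kaposi \cite{thesis,iqiit}. Kaposi, Kovács and Lafont \cite{kkl} reduce finitary inductive-inductive types to inductive families. Avrillon et al.\ \cite{twosorts} reduce generalized algebraic theories to theories with two sorts, one of which still depends on the other.

Limit theories are standard \cite{ar}, and the replacement of indexed sorts by total sorts goes back to Cartmell \cite{cartmell}. Restriction of partial elements is familiar from logics of partial terms; see \cite{pv} for partial Horn logic. Claessen and Smallbone \cite{cs} encode finitary Horn clauses by equations in a classical setting. The last step of Theorem \ref{thm:limit} is the standard passage from a cone over the identity functor to an initial object. Shulman \cite{shulman} uses a similar step for impredicative encodings.

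\subsubsection*{Free algebras and weak choice}

Blass \cite{blass} constructs free algebras in ZF from arbitrarily large regular cardinals, and the existence part of Theorem \ref{thm:nowisc} follows that idea. Van den Berg \cite{vdb} derives them in ZF from a form of WISC, and Fiore, Pitts and Steenkamp \cite{fps} do so constructively. Trees branching over covers, as in Lemma \ref{lem:covers}, come from this line of work. Lemma \ref{lem:solution} is Freyd's solution set argument. Van den Berg \cite{vdb26} has recently given constructive initial algebra theorems for functors which preserve suitable colimits. Swan \cite{swan} constructs the image preserving QW-types in ZF alone.

\subsubsection*{Independence}

WISC was shown to be independent of ZF by van den Berg \cite{vdb} and Karagila \cite{karagila}, and Roberts \cite{roberts} gave a topos in which it fails. Our first countermodel uses the same kind of symmetry argument as the latter two.

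Blass \cite{blass} used Gitik's model to show that ZF does not prove the existence of all free algebras, and $\mathbb{B}(u)$ is a variation on his example. Lumsdaine and Shulman \cite{ls} turned that example into a higher inductive type, in a type theory without universes. Swan \cite{irregular} announced models with universes which lack propositional truncation. Theorem \ref{thm:noqw} keeps universes, truncation, quotients and impredicativity together. Its underlying construction is ordinary gluing \cite{gluing}, to which we add the constructible rank bounds.

\end{document}
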